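\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\def\Q{{\bf Q}}
\def\C{{\bf C}}
\def\F{{\bf F}}
\def\O{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\p{{\mathfrak p}}
\def\dR{{\rm dR}}
\def\st{{\rm st}}
\def\Fil{{\rm Fil}}
\def\Tr{{\rm Tr}}
\def\pf{\noindent{\em Proof. }}
\def\qed{\hfill$\Box$\medskip}

\title{A congruence theorem for Calabi--Yau families with a common period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix a number field $E\subset\C$, a smooth geometrically connected
quasi-projective variety $S$ over $E$, and an integer $n\geq 1$.

We call a smooth projective morphism $X\to S$ a {\em Calabi--Yau
family} if it has the following two properties. First, its fibres are
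geometrically connected of dimension $n$, with $h^i(\O)=0$ for
$0<i<n$ and $h^n(\O)=1$. Second, it has a large complex structure
limit: at some puncture of some smooth complex curve $C\to S_\C$, the
monodromy on $H^n$ is unipotent and its logarithm $N$ satisfies
$N^n\neq0$.

Two such families $X$ and $Y$ {\em have a common period} if, on some
small ball in $S(\C)$,
$$\int_{\gamma_X}\omega_X=\int_{\gamma_Y}\omega_Y\not\equiv0 .$$
Here $\omega_X,\omega_Y$ are relative $n$-forms, defined over $E$
above a dense open subset of $S$, and $\gamma_X,\gamma_Y$ are flat
families of $n$-cycles with rational coefficients.

Our main result is

\begin{thm}
Let $X$ and $Y$ be Calabi--Yau families over $S$ with a common period.
Let $K\supset E$ be a finite extension of $\Q_p$ with residue field
$\F_q$, and let $s\in S(K)$. If $\cX$ and $\cY$ are any regular proper
flat models of $X_s$ and $Y_s$ over $\O_K$, then
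$$|\cX(\F_q)|\equiv|\cY(\F_q)|\pmod q .$$
\end{thm}

No prime is excluded, and the special fibres may be singular or
non-ordinary.

Wan \cite{Wa} proved a congruence of this form for the Dwork pencil and
its mirror. His {\em congruence mirror conjecture} predicts it for every
strong mirror pair, that is, for members of two mirror families that lie
over the same value of the parameter. Fu and Wan \cite{FW} treated
quotients by finite groups (see also \cite{BBE}), and Salerno and
Whitcher \cite{SW} treated certain pairs of toric pencils by means of
Hasse--Witt matrices. The work closest to ours is that of Doran, Kelly,
Salerno, Sperber, Voight and Whitcher \cite{DK}, who use a shared
Picard--Fuchs equation to find a common factor in the zeta functions of
invertible pencils. These results depend on a group action or on the
shape of the equations. Theorem 1 uses neither, and it does not assume
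an algebraic correspondence between $X$ and $Y$.

Wan described strong mirror pairs by example, and left their definition
as part of the problem. His examples have a common period, since one
family is birational to a quotient of the other by a finite group
preserving the $n$-form. Theorem 1 proves the conjecture when a common
period is taken as the definition. We make no claim about pairs that do
not come from Calabi--Yau families in the above sense. For one-parameter
families, the next theorem shows that every definition which makes the
conjecture true must imply ours. By a {\em spreading out} we mean smooth
projective extensions of $X$ and $Y$ over a smooth $\O_E[1/M]$-scheme
$\cS$ whose generic fibre is a dense open subset of $S$.

\begin{thm}
Let $X$ and $Y$ be Calabi--Yau families over a curve $S$. The following
are equivalent.
\begin{enumerate}
\item[(a)] $X$ and $Y$ have a common period.
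\item[(b)] For every spreading out, $|X_s(\F_q)|\equiv|Y_s(\F_q)|$
modulo $q$ for all $q$ and all $s\in\cS(\F_q)$.
\item[(c)] For some spreading out, the same congruences hold modulo the
characteristic of $\F_q$.
\end{enumerate}
\end{thm}

In particular, the congruences modulo $p$ force those modulo $q$.
Theorem 1 also applies to the degenerate members of a pencil:

\begin{cor}
Let $X$ and $Y$ be Calabi--Yau families with a common period over a
curve $S$. Let $\bar\cS$ be a smooth curve over $\O_E[1/M]$ whose
generic fibre contains $S$ as a dense open subset. Suppose that $X$ and
$Y$ extend to proper flat families over $\bar\cS$ whose total spaces are
smooth over $\O_E[1/M]$. Then the two fibres over any point of
$\bar\cS(\F_q)$ have the same number of rational points modulo $q$.
\end{cor}

\section{Proof}

We write $q=p^a$ and $G_K={\rm Gal}(\bar K/K)$. The {\em weights} of a
de Rham representation are the jumps of the filtration on $D_\dR$, so
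$\Q_p(-1)$ has weight $1$. Whenever $K$ is given, we fix an isomorphism
$\bar K\simeq\C$ over $E$. In this way $\C$ becomes a subfield of
$B_\dR$.

It helps to recall why the congruence holds for a quotient. The number
of points modulo $q$ depends only on the part of $p$-adic cohomology
with Frobenius slopes less than $1$, and the quotient map identifies
these parts. In our situation there is no map. Instead, the period gives
an isomorphism between summands of two complex local systems. We shall
show that these summands carry all the relevant slopes, and that the
isomorphism commutes with $G_K$.

We first construct the summands. Let $H_X$ be the local system on
$S(\C)$ with fibres $H^n(X_s,\Q)$, and put $\pi=\pi_1(S(\C))$. It is
semisimple by \cite{D1}, 4.2.6.

\begin{lem}
There is a decomposition $H_X=T_X\oplus W_X$ of variations of Hodge
structure, orthogonal for the cup product, with the following
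properties. The local system $T_X$ is absolutely irreducible, does not
occur in $W_X$, and contains $\Fil^n$. At every unipotent puncture of
every curve mapping to $S_\C$, we have $N^n=0$ on $W_X$.
\end{lem}

\pf
For a polarizable variation with Hodge types $(i,n-i)$, $0\le i\le n$,
we have at each unipotent puncture
\begin{equation}
{\rm rank}\,N^n\leq{\rm rank}\,\Fil^n. \label{rk}
\end{equation}
Indeed, in the limit mixed Hodge structure \cite{Sc}, $N^n$ factors
through the quotient of weight $2n$, which has type $(n,n)$.

At the large complex structure limit, $N^n$ therefore has rank one on
$H_X$. So in a decomposition of $H_X\otimes\C$ into irreducibles, there
is exactly one summand on which $N^n\neq0$. This summand has
multiplicity one and is self-dual. It is generated by the rational line
${\rm Im}\,N^n$, so it equals $T_X\otimes\C$ for a rational local system
$T_X$. Let $W_X$ be the sum of the other isotypic components. It is the
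orthogonal complement of $T_X$.

By the theorem of the fixed part, the algebra ${\rm End}_\pi(H_X)$
carries a Hodge structure. The circle group, being connected, fixes its
central idempotents. Hence $T_X$ and $W_X$ are subvariations. Applying
(\ref{rk}) to $T_X$ shows that it contains the line $\Fil^n$. Applying
(\ref{rk}) to $W_X$ then gives the last assertion.
\qed

Let $T_{X,\dR}$ be the subconnection of $H^n_\dR(X/S)$ generated by
$\Fil^n$. It is defined over $E$, and by irreducibility its local system
is $T_X\otimes\C$.

Suppose that $T_X\otimes\C\simeq T_Y\otimes\C$. Then
${\rm Hom}_\pi(T_X,T_Y)$ is a line over $\Q$. Choose a generator
$\iota$. The connections are regular singular \cite{D3}, so the
horizontal maps $T_{X,\dR}\to T_{Y,\dR}$ form a line over $E$. Choose a
generator $\iota_\dR$. Under the Betti--de Rham comparison,
$$\iota=c\,\iota_\dR\qquad\hbox{for some }c\in\C^* .$$
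By Schur's lemma, $\iota$ multiplies the cup product by an element of
$\Q^*$, and $\iota_\dR$ multiplies it by an element of $E^*$. Hence
$c^2\in E^*$.

\begin{lem}
The families $X$ and $Y$ have a common period if and only if
$T_X\otimes\C\simeq T_Y\otimes\C$ and $c\in E$.
\end{lem}

\pf
Suppose that $\varpi$ is a common period. The map
$P_X:\gamma\mapsto\int_\gamma\omega_X$, with values in germs of
holomorphic functions, factors through $T_X^\vee$. It turns monodromy
into analytic continuation. By irreducibility, it identifies $T_X^\vee$
with the $\Q$-span of the continuations of $\varpi$. The same is true
for $Y$. So the transpose of $P_X^{-1}P_Y$ is an isomorphism
$\iota:T_X\to T_Y$ with $\iota(\omega_X)=\omega_Y$. Both forms are
defined over $E$, so $c\in E$.

Conversely, ${\rm Hom}_\pi(T_X,T_Y)$ is a rational Hodge structure of
rank one and weight zero, so $\iota$ preserves the Hodge filtrations. If
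$c\in E$, take any non-zero $\omega_X$ and put
$\omega_Y=\iota(\omega_X)$. This is a relative $n$-form defined over $E$,
and it has the same periods as $\omega_X$.
\qed

Next we express the number of points on a regular model in terms of the
generic fibre. This combines an argument of Esnault \cite{Es} with a
theorem of Ochiai. The case of a variety without holomorphic forms is
the congruence of Berthelot, Esnault and R\"ulling \cite{BER}.

Ochiai's theorem (\cite{Oc}, Theorems B and D) is the following. Let $V$
be smooth and proper over $K$, let $\ell\neq p$, and let $w\in G_K$ lift
the geometric Frobenius. Then
$\sum(-1)^i\Tr(w|H^i(V_{\bar K},\Q_\ell))$ is an integer, and it equals
the alternating trace of $w$ on the Weil--Deligne representations
attached to the $D_{\rm pst}H^i(V_{\bar K},\Q_p)$.

\begin{lem}
Let $V$ be smooth and projective over $K$, with a regular proper flat
model $\cV$. Then
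$$\sum_i(-1)^i\Tr\bigl(\phi^a\,|\,D_\st H^i(V_{\bar K},\Q_p)\bigr)$$
is an integer congruent to $|\cV(\F_q)|$ modulo $q$.
\end{lem}

\pf
Let $I$ be the inertia group, let $\Phi$ lift the geometric Frobenius,
and put $H^i=H^i(V_{\bar K},\Q_\ell)$. Call a $\Phi$-module {\em
negligible} if each of its eigenvalues is $q$ times an algebraic
integer. The eigenvalues on $H^i$, and on the cohomology of any smooth
variety over $\F_q$, are algebraic integers (see \cite{Es} and its
appendix).

Let $\cV'$ be the base change of $\cV$ to the strict henselization of
$\O_K$, with generic fibre $V'$ and closed fibre $V_0$. Stratify $V_0$
by smooth varieties $Z$ defined over $\F_q$. Each has codimension
$d\geq1$ in the regular scheme $\cV'$. By Gabber's purity theorem, it
contributes $H^{i-2d}(Z,\Q_\ell)(-d)$ to $H^i_{V_0}(\cV',\Q_\ell)$. So
this last group is negligible. Thus
$H^i(V_0,\Q_\ell)\to H^i(V',\Q_\ell)$ has negligible kernel and
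cokernel. In the exact sequence
$$0\to(H^{i-1})_I(-1)\to H^i(V',\Q_\ell)\to(H^i)^I\to0$$
the first term is negligible too. Finally, let $(r,N)$ be the
Weil--Deligne representation on $H^i$. Then $N$ embeds
$(H^i)^{r(I)}/(H^i)^I$ in $H^i(-1)$, which is negligible. The trace
formula for $V_0$ now gives
$$|\cV(\F_q)|\equiv\sum_i(-1)^i\Tr\bigl(\Phi\,|\,(H^i)^{r(I)}\bigr)
\pmod q$$
in the ring of algebraic integers.

The right side is the average over $\sigma\in I$ of the alternating
trace of $\Phi\sigma$. By Ochiai's theorem it is rational, hence an
integer, and it equals the same average for $D_{\rm pst}$. That average
is the alternating trace of $\phi^a$ on $D_\st$.
\qed

Now fix $K$ and $s\in S(K)$. Write $T_{X,p}$ and $W_{X,p}$ for the
fibres at $s$ of $T_X\otimes\Q_p$ and $W_X\otimes\Q_p$. They are
subspaces of $H^n(X_{s,\bar K},\Q_p)$. We know that $T_X$ contains the
complex Hodge type $(n,0)$. The $p$-adic analogue needs a proof, because
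the projector onto $T_X$ is not known to be algebraic.

We use two facts about a $p$-adic local system ${\mathbb L}$ on a smooth
connected variety $Z$ over a $p$-adic field. First, if its stalk at one
closed point is de Rham, then ${\mathbb L}$ is de Rham, and all its
stalks at closed points have the same weights \cite{LZ}. Second, in that
case $H^i(Z_{\bar K},{\mathbb L})$ is a de Rham representation, whose
$D_\dR$ is the filtered de Rham cohomology of the associated filtered
connection (\cite{DLLZ}, Theorem 1.1). In particular, if $Z$ is a curve
and the weights of ${\mathbb L}$ are at most $m$, then those of
$H^1(Z_{\bar K},{\mathbb L})$ are at most $m+1$.

\begin{lem}
The spaces $T_{X,p}$ and $W_{X,p}$ are stable under $G_K$. The first has
$0$ and $n$ among its weights, and all weights of the second are at
least $1$.
\end{lem}

\pf
Let $(C,x)$ be the curve and puncture giving the large complex structure
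limit, viewed over $\bar K\simeq\C$. For $\sigma\in G_K$, the subspace
$\sigma(T_{X,p})$ is irreducible under the geometric fundamental group.
The monodromy at the conjugate puncture $\sigma(C,x)$ is unipotent, with
$N^n\neq0$ on this subspace. By Lemma 1, the subspace has no non-zero
equivariant map to $W_{X,p}$. So it equals $T_{X,p}$. The orthogonal
complement $W_{X,p}$ is then stable as well.

Thus $T_X\otimes\Q_p$ comes from a de Rham local system ${\mathbb T}$ on
$S_K$, with a perfect pairing into $\Q_p(-n)$. To find its weights we
may enlarge $K$, so that $C$, its map to $S$, and $x$ are defined over
$K$. We may also assume that $C\cup\{x\}$ is affine. Let $T$ be the
geometric generic stalk of ${\mathbb T}|_C$, and let $I_x$ be the
geometric inertia group at $x$. Since $H^2$ of an affine curve vanishes,
the map
$$H^1(C_{\bar K},{\mathbb T})\to H^1(I_x,T)=T_{I_x}(-1)$$
is onto.

The line $\Lambda=T/\ker N^n$ is a quotient of $T_{I_x}$. Since
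$N:T\to T(-1)$ is Galois equivariant, the form $\langle v,N^nw\rangle$
gives an isomorphism $\Lambda^{\otimes2}\simeq\Q_p(-2n)$. So
$\Lambda(-1)$ is a quotient of $H^1(C_{\bar K},{\mathbb T})$ of weight
$n+1$. It follows that ${\mathbb T}$ has a weight $\geq n$.

The weights of $H^n(X_{s,\bar K},\Q_p)$ lie in $[0,n]$. So $n$ is a
weight of $T_{X,p}$, and by duality so is $0$. The weight $0$ has
multiplicity $h^n(\O)=1$ in $H^n$, and therefore does not occur in
$W_{X,p}$.
\qed

If a potentially semistable representation has all its weights $\geq1$,
then $\phi$ has all its slopes $\geq1$ on $D_\st$. To see this, pass to
a field over which the representation is semistable. The part of least
slope is killed by the monodromy operator, so weak admissibility applies
to it. The trace of $\phi^a$ is then divisible by $q$. This applies to
$W_{X,p}$, and to $H^i(X_{s,\bar K},\Q_p)$ for $i\neq0,n$. Lemma 3
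therefore gives the $p$-adic congruence
\begin{equation}
|\cX(\F_q)|\equiv1+(-1)^n\Tr\bigl(\phi^a\,|\,D_\st T_{X,p}\bigr)
\pmod q. \label{count}
\end{equation}

It remains to compare $T_{X,p}$ with $T_{Y,p}$. The use of the theorem
of the fixed part in the next proof follows Deligne's Principle B
\cite{D2} and its refinements by Blasius \cite{Bl} and Andr\'e
\cite{An}.

\begin{lem}
Suppose that $T_X\otimes\C\simeq T_Y\otimes\C$. Then $\sigma\in G_K$
acts on $\iota\in{\rm Hom}(T_{X,p},T_{Y,p})$ by the sign $\sigma(c)/c$.
\end{lem}

\pf
Put $B=B_\dR$. Let $H$ be the fibre of $H_X\oplus H_Y$ at $s$, and let
$H_\dR$ be the corresponding de Rham cohomology over $K$. There are two
isomorphisms
$$\alpha,\beta:H\otimes_\Q B\longrightarrow H_\dR\otimes_KB .$$
Here $\alpha$ is the $p$-adic comparison, which is $G_K$-equivariant,
and $\beta$ comes from the complex comparison. Both are defined for all
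smooth projective $K$-varieties, and both respect pull-backs and cup
products. Put $g=\beta^{-1}\alpha$.

Let $\Gamma\subset GL(H)$ be the Zariski closure of the monodromy group.
We claim that $g$ normalizes $\Gamma_B$. Let $Z$ be a fibre product over
$S_K$ of $m$ copies of $X$ or $Y$, and let $\bar Z$ be a smooth
projective compactification of $Z$ over $K$. By \cite{D1}, 4.1.1, the
monodromy invariants in $H^{mn}(Z_s,\Q)$ form the image of
$H^{mn}(\bar Z,\Q)$. Taking K\"unneth components, we see that $g$
preserves $(H^{\otimes m})^\Gamma\otimes B$ for every $m$. Now $\Gamma$
is reductive and fixes a non-degenerate element of $H\otimes H$. So it
is the pointwise stabilizer of these spaces (\cite{D2}, 3.1). This
proves the claim.

The map $g$ preserves the two summands $H_X$ and $H_Y$. By the claim,
$g(T_X\otimes B)$ is an irreducible $\Gamma_B$-module. By Lemma 4, the
space $\alpha(T_X\otimes B)=D_\dR(T_{X,p})\otimes B$ contains the line
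$\Fil^nH^n_\dR(X_s)$. By Lemma 1, so does $\beta(T_X\otimes B)$. The
irreducible modules $g(T_X\otimes B)$ and $T_X\otimes B$ therefore meet
non-trivially, and so they are equal. The same holds for $Y$. By Schur's
lemma,
$$g\iota g^{-1}=\epsilon\,\iota\qquad\hbox{for some }\epsilon\in B .$$

Embed $X_s$ and $Y_s$ in one projective space. By functoriality,
$\beta^{-1}\alpha$ acts on $H^{2n}(X_s)$ and on $H^{2n}(Y_s)$ by the
same scalar. So $g$ multiplies both cup products by this scalar. Hence
$\iota$ and $g\iota g^{-1}$ are similitudes with the same multiplier,
and $\epsilon^2=1$. We conclude that
$$\alpha\iota\alpha^{-1}=\pm\,\beta\iota\beta^{-1}=\pm\,c\,\iota_\dR .$$
The fibre of $\iota_\dR$ at $s$ is defined over $K$, so it is fixed by
$G_K$. Since $\alpha$ is equivariant, the lemma follows.
\qed

If $X$ and $Y$ have a common period, then $c\in E$ by Lemma 2. By Lemma
5, $T_{X,p}$ and $T_{Y,p}$ are isomorphic representations of $G_K$.
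Theorem 1 now follows from (\ref{count}).

\medskip

We turn to Theorem 2. Every point of $\cS(\F_q)$ lifts to some
$\cS(\O_K)$ with $K$ of residue field $\F_q$. So Theorem 1 shows that
(a) implies (b), and (b) clearly implies (c). For the last implication
we use the fact, due to Igusa, Manin and Katz, that the Hasse invariant
solves the Picard--Fuchs equation.

Assume (c). We may shrink $\cS$ so that the following conditions hold,
for $Y$ as well as for $X$. There is an \'etale coordinate $t$, and we
put $\partial=d/dt$. The Hodge sheaves are locally free and commute with
base change, and the Hodge spectral sequence degenerates. The line
$\Fil^n$ has a generator $\omega_X$. The connection $T_{X,\dR}$ extends
over $\cS$, with basis
$\omega_X,\nabla_\partial\omega_X,\dots,
\nabla_\partial^{r_X-1}\omega_X$, and the cup product is perfect on it.
Let $L_X$ be the monic operator of order $r_X$ that kills $\omega_X$.

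Let $\p$ be a prime of $E$ of large residue characteristic $p$. Let
$\eta$ be the basis of $R^nf_*\O_X$ dual to $\omega_X$, where $f$ is the
structure map. On the curve $\cS_\p$, the absolute Frobenius sends
$\eta$ to $h_X\eta$ for some function $h_X$. We need three properties of
$h_X$.

\smallskip
(i) $L_Xh_X=0$. By \cite{K1}, \S2.3, the conjugate filtration of
$H^n_\dR$ is horizontal and has $n+1$ graded pieces, each with zero
$p$-curvature. Its first step $U$ is the Frobenius pull-back of
$R^nf_*\O_X$, and the composite $U\to H^n_\dR\to R^nf_*\O_X$ is the
Frobenius map. So the pull-back $u$ of $\eta$ is a horizontal generator
of $U$, with $\langle\omega_X,u\rangle=\pm h_X$. Applying $L_X$ gives
the assertion.

\smallskip
(ii) $h_X\neq0$. Over a number field, choose a cover of $S$ on which the
large complex structure limit is a puncture with unipotent monodromy.
Let $z$ be a local parameter there. In a suitable basis of $T_{X,\dR}$,
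the matrix of $\nabla_{z\,d/dz}$ is regular at $z=0$, and its value $R$
there is nilpotent with $R^n\neq0$ (\cite{D3}). This remains true modulo
all large primes. The $p$-curvature
$\nabla_{z\,d/dz}^p-\nabla_{z\,d/dz}$ then has the value $R^p-R=-R$ at
$z=0$. So the $n$-th power of the $p$-curvature is non-zero on
$T_{X,\dR}$.

On the other hand, this power maps $H^n_\dR$ into $U$. Hence $u$ lies in
$T_{X,\dR}$ at the generic point of $\cS_\p$. If $h_X$ were zero, then
$u$ would be orthogonal to $\omega_X$ and to all its derivatives. This
is impossible, because the cup product is perfect on $T_{X,\dR}$.

\smallskip
(iii) $\deg h_X\leq A(p-1)$, with $A$ independent of $\p$. Extend $f$ to
a flat projective morphism $\bar f$ over the smooth compactification of
$S$, and spread it out. The top direct image $R^n\bar f_*\O$ commutes
with base change. For large $p$, its torsion-free quotient modulo $\p$
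is the reduction of a fixed line bundle ${\mathcal L}$, of which $\eta$
is a fixed rational section. Frobenius induces a regular map
${\mathcal L}^{p}\to{\mathcal L}$. So the polar divisor of $h_X$ is at
most $p-1$ times that of $\eta$.

\smallskip
For $s\in\cS_\p(\F_q)$, Katz's congruence formula \cite{K2} reads
\begin{equation}
|X_s(\F_q)|\equiv1+(-1)^n\,{\rm Norm}_{\F_q/\F_p}\,h_X(s)\pmod p.
\label{hasse}
\end{equation}
By (c), the values of $h_X/h_Y$ therefore have norm $1$ wherever
$h_Xh_Y\neq0$. These norms are the Frobenius elements of the Kummer
cover $y^{p-1}=h_X/h_Y$. By Chebotarev's theorem the cover is trivial.
So
$$h_X=\rho_\p^{\,p-1}h_Y$$
for a rational function $\rho_\p\neq0$ on $\cS_\p$. By (iii), the degree
of $\rho_\p$ is bounded independently of $\p$.

We have $\rho_\p h_X=\rho_\p^{\,p}h_Y$, and $\partial$ kills $p$-th
powers. So $h_X$ is a non-zero solution of both $L_X$ and the composite
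operator $L_Y\rho_\p$. Consider the $r_X+r_Y$ operators
\begin{equation}
\partial^iL_X\quad(0\le i<r_Y),\qquad
\partial^jL_Y\rho\quad(0\le j<r_X), \label{res}
\end{equation}
all of order less than $r_X+r_Y$. For $\rho=\rho_\p$, the square matrix
of their coefficients kills the vector $(h_X,\partial h_X,\dots)$. So
its determinant vanishes.

Because the degrees are bounded, every $\rho_\p$ is a quotient of two
sections of the reduction of one fixed line bundle on the compactified
curve. The vanishing of the determinant is a polynomial condition on the
coefficients of these sections. A non-principal ultraproduct of the
algebraic closures of the residue fields is isomorphic to $\C$ over $E$.
So there is a function $\rho\in\C(S)^*$ for which the operators
(\ref{res}) are linearly dependent over $\C(S)$.

This means that $PL_X=QL_Y\rho$ for some operators $P$ and $Q$, with
$Q\neq0$ of order less than $r_X$. Then $Q$ kills $L_Y(\rho\omega_X)$.
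This section thus generates a subconnection of rank less than $r_X$, and
it is zero by irreducibility. Hence $\omega_Y\mapsto\rho\omega_X$
defines a non-zero map of connections $T_{Y,\dR}\to T_{X,\dR}$ over
$\C(S)$. It follows that $T_X\otimes\C\simeq T_Y\otimes\C$.

By Lemma 2, we only have to show that $c\in E$. Suppose not, and choose
a large odd prime $\p$ that is inert in $E(c)$. By (ii) and the Weil
bound, $h_X$ is non-zero at some point of $\cS_\p(\F_q)$, where $\F_q$
has odd degree over the residue field of $\p$. Lift this point to the
corresponding unramified extension $K$ of $E_\p$. By Lemma 5, $T_{Y,p}$
is the twist of $T_{X,p}$ by the non-trivial unramified quadratic
character. So (\ref{count}) gives
$$|Y_s(\F_q)|-1\equiv-\bigl(|X_s(\F_q)|-1\bigr)\pmod p .$$
By (\ref{hasse}), the right side is non-zero modulo $p$. This
contradicts (c), and Theorem 2 is proved.

\medskip

Finally, we prove Corollary 1. Let $\bar s\in\bar\cS(\F_q)$ lie over
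$\p$. Let $\O'$ be the unramified extension of $\O_{E_\p}$ with residue
field $\F_q$, and let $\lambda$ be a uniformizer of $\O'$. Choose a
local coordinate $t$ on $\bar\cS_{\O'}$ vanishing at $\bar s$. For
$e\geq2$, the ring $\O_K=\O'[[t]]/(t^e-\lambda)$ is a discrete valuation
ring with residue field $\F_q$, and it defines a lift of $\bar s$. For
all but finitely many $e$, the generic point of this lift lies in $S$.

Near its closed fibre, the pull-back of either family is the
hypersurface $t^e=\lambda$ in a smooth $\O'$-scheme. At each closed
point of that fibre, with maximal ideal ${\mathfrak m}$, we have
$\lambda\notin{\mathfrak m}^2$ and $t^e\in{\mathfrak m}^2$. So both
pull-backs are regular. Their closed fibres are the fibres over
$\bar s$, and Theorem 1 applies.

\end{document}
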